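\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\1}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
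\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[An exact bracket condition for delay equations]{A necessary and sufficient bracket condition for fractional delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Delay equation, H\"ormander's condition, fractional Brownian motion, rough paths, Malliavin calculus.}
\subjclass[2020]{60H07, 60H10, 60L20, 34K50}

\begin{abstract}
We determine when the solution of a degenerate delay equation driven by a fractional Brownian motion with Hurst parameter $H>1/4$ has a density. For analytic coefficients, the law at a given time is either absolutely continuous or carried by countably many submanifolds of lower dimension. If the initial condition is an equilibrium, or any analytic solution of the noise-free equation, the alternative is decided by a Lie bracket condition at one point, which gives the exact rank of the Malliavin matrix. For smooth coefficients, a uniform version of the condition yields a $C^\infty$ density. The delays may be incommensurate, and weighted delays are allowed. The condition detects noise that reaches a component only through a delayed drift, and the results are new even for Brownian motion.
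\end{abstract}

\maketitle

\section{Introduction}

For a diffusion with analytic coefficients, the existence of a density is completely understood: the law at a positive time is absolutely continuous if and only if H\"ormander's brackets span the state space at the starting point. The sufficiency of this condition has been extended to equations driven by a fractional Brownian motion (fBm) in \cite{BH,CF,CHLT}. When the coefficients depend on the past, only sufficient conditions seem to be known outside the linear case. The purpose of this article is to find the exact condition for delay equations.

We consider the system
\begin{equation}\label{eq:main}
dy_s=\sum_{i=0}^d V_i(y_s,y_{s-r_1},\dots,y_{s-r_q})\,dB^i_s\quad (s\ge0),\qquad y_s=\xi_s\quad(s\le 0).
\end{equation}
Here $y$ takes values in $\R^n$, $B^0_s=s$, and $B=(B^1,\dots,B^d)$ is an fBm with Hurst parameter $H\in(1/4,1)$. The delays $r_j$ are arbitrary positive numbers, with maximum $h$, and $\xi$ is a smooth path. The $V_i$ are smooth, their derivatives of positive order are bounded, and $V_1,\dots,V_d$ are bounded. The solution is the limit of the solutions driven by mollifications of $B$. Thus (\ref{eq:main}) is a Young equation if $H>1/2$ and a Stratonovich equation if $H=1/2$. Rough delay equations with $H<1/2$ go back to \cite{NNT,TT}.

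Under ellipticity assumptions, smooth densities for equations with memory were obtained by Kusuoka and Stroock \cite{KS} for Brownian motion, and by Le\'on and Tindel \cite{LT} for a weighted delay and an fBm in the Young regime. The latter paper is our starting point. Degenerate Brownian equations of particular forms were treated by Bell and Mohammed \cite{BM} and by Takeuchi \cite{Ta}. The works closest to ours also concern Brownian motion. Chhaibi and Ekren \cite{CE} give a uniform sufficient condition for discrete delays, in terms of brackets and ``semi-brackets''. Ohashi, Russo and Shamarova \cite{ORS} give one for general path dependence, in terms of vertical brackets. Both conditions miss the system
$$
dy^1_s=dB_s,\qquad dy^2_s=y^1_{s-1}\,ds,
$$
which has a density at time $t$ exactly when $t>1$. Indeed $y^2_t$ depends only on the noise before time $t-1$, so it does not respond to perturbations of the noise near $t$. Nor can one work near time $0$ as for diffusions, because the Jacobian of a delay equation need not be invertible.

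Let us describe the condition. Fix $t>0$ and let
$$
S=\{k_1r_1+\dots+k_qr_q;\ k_j=0,1,2,\dots\}\cap[0,t).
$$
We use one variable $z^\tau\in\R^n$ for each $\tau\in S$, which stands for $y_{u-\tau}$ at time $u\in[0,t]$. For $\tau\ge t$ the symbol $z^\tau$ means $\xi_{u-\tau}$. Put $V_i^\tau(u,z)=V_i(z^\tau,z^{\tau+r_1},\dots,z^{\tau+r_q})$, and define vector fields on $[0,t]\times(\R^n)^S$ by
\begin{equation}\label{eq:W}
W_0=\partial_u+\sum_{\tau\in S}V_0^\tau\cdot\partial_{z^\tau},\qquad
W_{i,\tau}=V_i^\tau\cdot\partial_{z^\tau}\quad(1\le i\le d,\ \tau\in S).
\end{equation}
We call $\xi$ a \emph{trajectory} if it solves the noise-free equation on $[-t,0]$. Equilibria are trajectories, and so are all constant paths when there is no drift. We call $\si\in S$ \emph{admissible} if either $\xi$ is a trajectory, or $t-\si+\tau\notin S$ for all $\tau\in S$ with $\tau<\si$. The point $0$ is always admissible. Whatever $\xi$ is, all of $S$ is admissible unless $t$ lies in a locally finite set. Let $\BB$ be the set of brackets
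\begin{equation}\label{eq:brackets}
[W_{a_1},[W_{a_2},\dots[W_{a_l},W_{i,\si}]\dots]],\qquad l\ge0,\quad 1\le i\le d,\quad\si\text{ admissible},
\end{equation}
where each $W_{a_j}$ is any of the fields (\ref{eq:W}). These brackets have no $\partial_u$ component.

Let $\pi z=z^0$. A \emph{minor of order $k$} is a function of $(u,z)$ given by a $k\times k$ minor of a matrix $(\pi Z_1,\dots,\pi Z_k)$, with $Z_j\in\BB$. Let $\bar y$ be the noise-free solution of (\ref{eq:main}), and set $o=(\bar y_{t-\tau})_{\tau\in S}$. The \emph{bracket rank} $\rho(t)$ is the largest $k$ such that
\begin{equation}\label{eq:rho}
U_1\cdots U_l\,\Delta(t,o)\neq0\quad\text{for some minor $\Delta$ of order $k$, some $l\ge0$ and some }U_j\in\BB,
\end{equation}
with $\rho(t)=0$ if there is none. It depends only on the Taylor coefficients of the fields (\ref{eq:W}) at the point $(t,o)$. Here is our main result.

\begin{theorem}\label{thm:main}
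Let $H>1/4$ and $t>0$, and assume that $V_0,\dots,V_d$ are real analytic.
\begin{itemize}
\item[(1)] The rank of the Malliavin matrix of $y_t$ is almost surely equal to a constant $\rho_*(t)$, which does not depend on $H$. If $\rho_*(t)=n$, then $y_t$ has a density. Otherwise its law is carried by countably many $C^1$ submanifolds of dimension $\rho_*(t)$.
\item[(2)] We have $\rho_*(t)\ge\rho(t)$.
\item[(3)] If $\xi$ is a real analytic trajectory, then $\rho_*(t)=\rho(t)$. Hence $y_t$ has a density if and only if $\rho(t)=n$.
\end{itemize}
\end{theorem}

The same brackets give smooth densities, without analyticity.

\begin{theorem}\label{thm:smooth}
Let $H>1/4$ and $t>0$, and let $O\subset\R^n$ be open. Assume that there are $Z_1,\dots,Z_l\in\BB$ and $C>0$ such that
$$
\sum_{j=1}^l\big(\eta\cdot\pi Z_j(t,z)\big)^2\ge C^{-1}(1+|z|)^{-C}|\eta|^2
\qquad\text{for all }\eta\in\R^n\text{ and all $z$ with }\pi z\in O.
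$$
Then the law of $y_t$ has a $C^\infty$ density on $O$.
\end{theorem}

The fields used in \cite{CE} are among the $\pi Z$ for which $\si=0$ in (\ref{eq:brackets}). The brackets with $\si>0$ account for noise that enters at time $t-\si$ and is carried to time $t$ by the delayed drift. Theorem \ref{thm:main}(3) says that, from an analytic trajectory, there is no further mechanism. From an equilibrium, the density appears at a sharp time which is a sum of delays, or never (Corollary \ref{cor:threshold}).

Both theorems are proved for a larger class of equations. It contains the weighted delays of \cite{LT} when the weight is piecewise smooth; for Theorem \ref{thm:main}(3), each piece must be analytic on $\R$. Rougher weights are not treated. The examples of Section \ref{sec:examples} show that analyticity of the coefficients cannot be dropped in (1), and that the assumption on $\xi$ cannot be dropped in (3). They also show that, unlike for diffusions, the density may be unbounded although the brackets span at the starting point.

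The proofs begin by stacking the delayed copies of $y$ into an equation without delay. This device is classical, and brackets of stacked fields are used in the control theory of delay systems \cite{CMM}. The stacked equation is driven by shifts of one and the same noise. Its Malliavin derivative is therefore a sum over $S$ whose terms may cancel, and the known H\"ormander theorems do not apply. Our main observation is that, as a function of the time of perturbation, this sum has a \emph{jump} at $t-\si$, where exactly one term is switched off. We apply a Norris lemma on each side of that time and subtract. All the other terms cancel, to every order, and the brackets (\ref{eq:brackets}) remain. For the converse, analytic continuation bounds the rank from above, in the spirit of \cite{SJ}. Since Sard's theorem is not available on path space, we then deduce that the law is singular from the Gaussian isoperimetric inequality. The supporting estimates adapt ideas of Cass, Litterer and Lyons \cite{CLL}, Inahama \cite{In}, and Hairer and Pillai \cite{HP}.

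Section \ref{sec:rough} collects the rough path tools. Section \ref{sec:delay} studies the delay equation for a deterministic driver. Section \ref{sec:fbm} contains the probabilistic arguments and the examples.

\section{Rough paths with delays}\label{sec:rough}

Throughout, $t>0$ is fixed. Since $1/4<H<1$, we can choose $\al$, $p$, $p'$ and $\theta$ such that
$$
\max(\tfrac14,\tfrac H2)<\al=\tfrac1p<\min(H,\tfrac12),\quad p\ne3,\quad
1-\al<\tfrac1{p'}<\min(1,H+\tfrac12),\quad H<\theta<2\al .
$$
In particular $p<4$, $p'<2$ and $\theta<1$. The letter $C$ denotes constants that may change from line to line.

\subsection{Rough differential equations}

Drivers always take values in a finite dimensional space. For a Lipschitz path $x$, we write $\bx$ for its signature and $\bx^w_{su}$ for its iterated integral over $[s,u]$ along a word $w$. We use the homogeneous size $\max_{1\le|w|\le p}|\bx^w_{su}|^{1/|w|}$ of an increment to define the $p$-variation norm $\|\bx\|_{p,I}$ on an interval $I$ and the $\al$-H\"older norm $\|\bx\|_\al$. A \emph{rough path} is a limit of such signatures in $p$-variation.

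Let $N(\bx)$ be the largest number of non-overlapping intervals $I$ with $\|\bx\|_{p,I}\ge1$. Then $N(\bx)\le\|\bx\|_p^p$. For each $c_0>0$, the time interval can be cut into at most $C(1+N(\bx))$ pieces on which $\|\bx\|_{p,I}\le c_0$.

For vector fields $A_a$ and a word $w=a_1\cdots a_l$, we write $A_w$ for the differential operator $A_{a_1}\cdots A_{a_l}$. The following results are taken from \cite[Section 9.4]{FV}, \cite[Theorem 5.3]{LCL} and \cite[Section 3]{BGLY}, respectively.

\begin{proposition}\label{prop:rp}
Let $A_a$ be finitely many $C_b^\infty$ vector fields on a Hilbert space.
\begin{itemize}
\item[(1)] The map $(x,k)\mapsto x+k$ extends to a translation $(\bx,k)\mapsto \bx+k$, jointly continuous for the $p$-variation of $\bx$ and the $p'$-variation of $k$. Moreover $\|\bx+k\|_{p,I}\le C(\|\bx\|_{p,I}+\|k\|_{p',I})$.
\item[(2)] The solution of $d\zeta=\sum_aA_a(\zeta)dx^a$ extends continuously, in uniform norm, to a function of the initial point and of a rough path $\bx$.
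\item[(3)] If $K$ bounds the $C_b^3$ norms of the $A_a$, then
$$
\Big|\zeta_u-\zeta_s-\sum_{1\le|w|\le3}(A_w\mathrm{Id})(\zeta_s)\,\bx^w_{su}\Big|\le C\big(K\|\bx\|_{p,[s,u]}\big)^4 .
$$
\end{itemize}
\end{proposition}

A smooth map will be called \emph{tempered} if it and each of its derivatives grow at most polynomially. By a radial cutoff, (2) and (3) apply to tempered fields as long as the solutions stay in a given ball. The constant $K$ is then polynomial in the radius.

\subsection{Shifts of fractional Brownian motion}

We realize $B$ as the canonical process on $\Omega=C_0([0,t+2];\R^d)$, with Cameron--Martin space $\HH\subset\Omega$. Paths in $\Omega$ are extended by $0$ to negative times. Let $\KK$ be the set of paths in $\Omega$ that are smooth on $[0,t+2]$. Fix a smooth probability density $\mu$ supported in $(0,1)$. For $k\in\Omega$ and $\ep\in(0,1)$, set
$$
k^\ep_s=\int(k_{s+\ep v}-k_{\ep v})\,\mu(v)\,dv\quad(0\le s\le t+1),\qquad k^\ep_s=0\quad (s\le0).
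$$
We need four standard facts.

\begin{itemize}
\item[(G1)] $\KK$ is a dense subspace of $\HH$, and $|k|_\HH\le C\|k\|_{C^2}$. For $k\in\HH$, we have $\|k\|_{p'}\le C|k|_\HH$ and $k^\ep\to k$ in $p'$-variation. The first assertions follow from the description of $\HH$ by the homogeneous Sobolev norm of order $H-1/2$ of $\dot k$; for the others see \cite[Chapter 15]{FV}.
\item[(G2)] Let $\mathbb B$ be the closed unit ball of $\HH$ and $\Psi$ the standard normal distribution function. For a Borel set $A$, the set $A+\la\mathbb B$ has inner probability at least $\Psi(\Psi^{-1}(\PP(A))+\la)$ \cite{Bo}.
\item[(G3)] $\Var(B^1_s\mid B^1_v,\ |v-s|\ge\ell)\ge C^{-1}\ell^{2H}$ for $0<\ell\le s$ \cite{Pi}.
\item[(G4)] Let $(x,\tilde x)$ be a centered Gaussian process with Lipschitz paths starting at $0$, such that the pairs $(x^j,\tilde x^j)$ are independent. Suppose that its covariance has two-dimensional $\varrho$-variation at most $K|u-s|^{1/\varrho}$ on each square $[s,u]^2$, where $2\le2\varrho<p$. Then the moments of $\|\bx\|_\al$ are bounded in terms of $K$. For fixed $K$, the $p$-variation distance between $\bx$ and $\tilde\bx$ tends to $0$ in probability when $\sup_s\E|x_s-\tilde x_s|^2\to0$ \cite[Theorems 15.33 and 15.37]{FV}.
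\end{itemize}

Fact (G4) applies to mollifications of an fBm and to their differences, with $\varrho=\max(1,1/(2H))$ and $K$ independent of the mollification. To see this, note that the covariance of an fBm has $\varrho$-variation at most $C\ell^{2H}$ on any product of two intervals of length $\ell$. For overlapping intervals this is the usual bound on a diagonal square. For disjoint ones the covariances of the increments have constant sign, and the Cauchy--Schwarz inequality suffices. The bound is preserved by averaging over shifts.

\begin{lemma}\label{lem:lift}
Let $\CC\subset\R$ be finite, and let $I$ be a compact interval with $\CC+I\subset(-\infty,t+1]$. Set $x^\ep_v=(B^\ep_{c+v})_{c\in\CC}$ for $v\in I$. Then $\bx^\ep$ converges in probability to a rough path as $\ep\to0$. The signature of $x^\ep-x^{\ep'}$ converges in probability to that of the zero path as $\ep,\ep'\to0$. Moreover, for all $j\ge1$,
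$$
\sup_\ep\E\Big[\|\bx^\ep\|_\al^j+e^{jN(\bx^\ep)}\Big]<\infty .
$$
\end{lemma}

\begin{proof}
\textit{Step 1: Convergence.} By concatenation, we may assume that the intervals $c+I$ are disjoint and that none has $0$ in its interior. Those contained in $(-\infty,0]$ give zero components, and we discard them. Choose disjoint open intervals $I_c\supset c+I$.

On a larger probability space, write $B$ in terms of a white noise $w$:
$$
B_s=c_H\int_\R\big((s-v)_+^{H-1/2}-(-v)_+^{H-1/2}\big)\,w(dv).
$$
For each $c$, let $w^c$ be equal to $w$ on $I_c$ and to a new independent white noise elsewhere. The $w^c$ are independent, so the same formula defines independent fBms $\beta^c$. The increments of $B-\beta^c$ in $I_c$ are Wiener integrals over $v\le\inf I_c$. Hence $B-\beta^c$ is a Gaussian process with smooth paths on $I_c$.

For small $\ep$, therefore, the increments of $x^\ep$ are those of a mollified fBm with independent components, plus those of a process that converges in $C^1(I)$ with all moments. The two convergences and the bound on $\|\bx^\ep\|_\al$ follow from (G4) and Proposition \ref{prop:rp}(1). For $\ep$ bounded away from $0$ the bound is obvious.

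\step{Step 2: Exponential moments.} We argue as in \cite{CLL}. Choose $K$ such that $A=\{\|\bx^\ep\|_p\le K\}$ has probability at least $1/2$ for every $\ep$. Let $\omega=\omega'+k$, with $\omega'\in A$ and $|k|_\HH\le\la$. On an interval where $\bx^\ep(\omega)$ has norm at least $1$, Proposition \ref{prop:rp}(1) shows that either the norm of $\bx^\ep(\omega')$ or the $p'$-variation of $(k^\ep_{c+\cdot})_c$ is at least $1/C$. By superadditivity and (G1), $N(\bx^\ep(\omega))\le C(K^p+\la^{p'})$. By (G2), this bound fails with probability at most $e^{-\la^2/2}$. Since $p'<2$, the result follows.
\end{proof}

The next lemma is the H\"older roughness of \cite{HP} for a family of shifts. For Brownian motion it appears in \cite{CE}.

\begin{lemma}\label{lem:rough}
Let $I$ have length $\delta\le1$. Assume that the intervals $c+I$, $c\in\CC$, lie in $[0,t+1]$ and are at mutual distance at least $\delta$. Set $x_v=(B_{c+v})_{c\in\CC}$. There is a random variable $R$ with all moments such that, for every vector $\phi$ and every interval $I'\subset I$,
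$$
|\phi|\,|I'|^\theta\le R\sup_{v,v'\in I'}|\phi\cdot(x_{v'}-x_v)| .
$$
\end{lemma}

\begin{proof}
Fix a unit vector $\phi$, an interval $[v_0,v_0+\ell]\subset I$ and an integer $j$. Put $v_l=v_0+l\ell/j$, and let $\phi_{i,c}$ be a coordinate of $\phi$ of largest modulus. For $1\le l\le j$, condition on all the coordinates of $x_{v_0},\dots,x_{v_j}$ except $B^i_{c+v_l}$. By (G3), the conditional variance of $\phi\cdot(x_{v_l}-x_{v_0})$ is at least $C^{-1}(\ell/j)^{2H}$. The same lower bound then holds if we condition only on the variables $\phi\cdot(x_{v_{l'}}-x_{v_0})$ with $l'<l$. Consequently
\begin{equation}\label{eq:smallball}
\PP\Big(\max_{l\le j}|\phi\cdot(x_{v_l}-x_{v_0})|\le2\ell^\theta\Big)\le C_j\,\ell^{j(\theta-H)} .
\end{equation}

Cut $I$ into intervals of length $\ell=2^{-k}\delta$. Let $A_k$ be the event that, on one of them and for some unit $\phi$, the oscillation of $\phi\cdot x$ is less than $\ell^\theta$. Outside an event whose probability is smaller than any power of $\ell$, the oscillation of $x$ on each of these intervals is at most $1$. We may then replace $\phi$ by a point of an $\ell$-net of the sphere, and $\ell^\theta$ by $2\ell^\theta$. The net has polynomial size and $j$ is arbitrary in (\ref{eq:smallball}), so $\PP(A_k)$ decays faster than any power of $2^{-k}$.

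Let $k_0\ge0$ be the first index such that no $A_k$ with $k\ge k_0$ occurs. Then $2^{k_0}$ has all moments. Every $I'$ contains a dyadic interval of generation at least $k_0$ and of length at least $2^{-k_0-2}|I'|$. We can thus take $R=2^{(k_0+2)\theta}$.
\end{proof}

\section{Rough delay equation}\label{sec:delay}

To include weighted delays, we replace $\R^n$ by a separable Hilbert space $\EE$ and add a time dependent linear term $L(s)(y_s,y_{s-r_1},\dots,y_{s-r_q})$ to the drift of (\ref{eq:main}). Accordingly, $V_0^\tau$ is now formed with $V_0+L(u-\tau)$. We also let $\pi$ be any bounded linear map from $\EE^S$ to $\R^m$. With these changes, all the definitions of the introduction are kept. We use the following assumptions.

\begin{hypothesis}\label{hyp:1}
The maps $V_i:\EE^{q+1}\to\EE$ are smooth, their derivatives of positive order are bounded, and $V_1,\dots,V_d$ are bounded. The maps $\xi:\R\to\EE$ and $L:\R\to\mathcal L(\EE^{q+1};\EE)$ are smooth.
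\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
The maps $V_0,\dots,V_d$ are real analytic.
\end{hypothesis}

\begin{hypothesis}\label{hyp:3}
The path $\xi$ is a trajectory. It is real analytic near $[-t-h,0]$, and $L$ is real analytic near $[-t,t]$.
\end{hypothesis}

Hypothesis \ref{hyp:1} is in force from now on. The values of $\xi$ at positive times only serve to define the fields (\ref{eq:W}) slightly beyond $u=t$. All fields and functions may be cut off in $u$ outside a neighborhood of $[0,t]$. The brackets and the minors are then tempered.

\subsection{Construction and bounds}

Let $a$ run over the pairs $(i,\tau)\in\{1,\dots,d\}\times S$. For a Lipschitz path $x=(x^a)$ on $[0,t]$, consider the equation in $\EE^S$
\begin{equation}\label{eq:Y}
dY_u=b(u,Y_u)\,du+\sum_aW_a(u,Y_u)\,dx^a_u,\qquad Y_0=(\xi_{-\tau})_{\tau\in S}.
\end{equation}
If $\xi$ is a trajectory, we take $b^\tau=V_0^\tau$. Otherwise, we take $b^\tau=V_0^\tau$ for $u\ge\tau$ and $b^\tau=\dot\xi_{u-\tau}$ for $u<\tau$. In both cases $\partial_u+b=W_0$ for $u>\max S$. The drift $b$ is smooth everywhere in the first case, and for $u\notin S$ in the second.

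For $k\in\Omega$, set $\hat k^{i,\tau}_u=k^i_{u-\tau}$. If $k$ is Lipschitz and $y$ solves the delay equation driven by $k$, then $(y_{u-\tau})_{\tau\in S}$ satisfies (\ref{eq:Y}) with $x=\hat k$. It is therefore equal to $Y_u$. In particular $Y_t=o$ when $x=0$.

For $\eta\in\EE^S$ we also consider the adjoint equation
\begin{equation}\label{eq:P}
dP_u=-\partial_zb(u,Y_u)^*P_u\,du-\sum_a\partial_zW_a(u,Y_u)^*P_u\,dx^a_u,\qquad P_t=\eta .
\end{equation}
Thus $P_u=J_{t,u}^*\eta$, where $J_{t,u}$ is the Jacobian of the flow of (\ref{eq:Y}) from time $u$ to time $t$.

\begin{proposition}\label{prop:bounds}
Let $x,x_1,\dots,x_j$ be Lipschitz drivers, and let $\bx^\sharp$ be their joint signature. Then
$$
\sup_u|Y_u|\le C(1+N(\bx)),\qquad \sup_u|P_u|\le|\eta|\,e^{C(1+N(\bx))}.
$$
The derivative of order $j$ of $x\mapsto Y_t$ in the directions $x_1,\dots,x_j$ is bounded by $e^{C_j(1+N(\bx^\sharp))}$. The map $(x,\eta)\mapsto(Y,P)$ extends continuously to rough paths.
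\end{proposition}

\begin{proof}
\textit{Step 1: The solution.} Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\vartheta_u=\int_0^u\langle Y_v\rangle dv$. Between consecutive points of $S\cup\{t\}$, the pair $(u,Y_u)$ solves an equation driven by $(\vartheta,x)$, with the $C_b^\infty$ fields $(\partial_u+b)/\langle z\rangle$ and $W_a$. Cut $[0,u]$ into at most $C(1+N(\bx)+\vartheta_u)$ intervals, with no point of $S$ in their interior, on which the norm of $\bx$ and the increment of $\vartheta$ are at most $1$. By Proposition \ref{prop:rp}, $Y$ moves by at most $C$ on each of them. Hence $\langle Y_u\rangle\le C(1+N(\bx)+\vartheta_u)$. Gronwall's lemma bounds both $\sup|Y|$ and $\vartheta_t$ by $C(1+N(\bx))$.

\step{Step 2: The derivatives.} For a non-empty set $J\subset\{1,\dots,j\}$, let $Y^J$ be the derivative of $Y$ in the directions $x_l$, $l\in J$. The family $(u,Y,(Y^J)_J)$ solves a system driven by $(\vartheta,x,x_1,\dots,x_j)$. Its fields become $C_b^\infty$ after a cutoff that does not change them where all $|Y^J|\le3$. By Proposition \ref{prop:rp}(3), there is $c_0>0$ with the following property. On an interval with no point of $S$ in its interior, and on which this driver has norm at most $c_0$, the bounds $|Y^J|\le1$ at the left endpoint imply $|Y^J|\le2$ throughout.

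The system is unchanged if each $x_l$ is divided by $M$ and each $Y^J$ by $M^{|J|}$. For $M\ge1$ this does not increase the norm of the driver. So the bounds $|Y^J|\le M^{|J|}$ at the left endpoint imply $|Y^J|\le(2M)^{|J|}$ throughout. By Step 1, $[0,t]$ is covered by $C(1+N(\bx^\sharp))$ such intervals. Since $Y^J_0=0$, the bound on the derivatives follows. The same argument, run backward for the linear equation (\ref{eq:P}), bounds $P$.

Finally, $N$ is bounded on bounded sets of rough paths. The last assertion therefore follows from Proposition \ref{prop:rp}(2) after a cutoff.
\end{proof}

\subsection{Weighted delays}\label{sec:weight}

Suppose that the coefficients of an equation in $\R^n$ also depend on
$$
w_s=\int_r^{r'}K(v)\,y_{s-v}\,dv,\qquad 0\le r<r',
$$
where $K:\R\to\R$ is smooth. On any bounded range of times we can write $K(s-v)=\langle\gamma(s),\tilde\gamma(v)\rangle$, with smooth curves $\gamma,\tilde\gamma$ in a real Hilbert space $\EE_0$. Indeed, $K$ agrees there with a smooth periodic function $\sum_j\ka_je^{\mathrm ij\varpi v}$, the sum being over the non-zero coefficients. In $\ell^2$, with the real part of the inner product, we take
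$$
\gamma(s)=\big(|\ka_j|^{1/2}e^{\mathrm ij\varpi s}\big)_j,\qquad
\tilde\gamma(v)=\big(\bar\ka_j|\ka_j|^{-1/2}e^{\mathrm ij\varpi v}\big)_j .
$$
If $K$ is real analytic, the curves can be chosen analytic on that range. For this, let $\EE_0$ be the Bergman space of a thin complex neighborhood of a long interval, let $\tilde\gamma(v)=K(\cdot-v)$, and let $\gamma(s)$ be the reproducing kernel at $s$.

Set $\zeta_s=\int_0^s\tilde\gamma(v)\otimes y_v\,dv$. Then $w_s=\langle\gamma(s),\zeta_{s-r}-\zeta_{s-r'}\rangle$, and so
$$
\dot\zeta_s=\tilde\gamma(s)\otimes y_s,\qquad
\dot w_s=\langle\dot\gamma(s),\zeta_{s-r}-\zeta_{s-r'}\rangle+K(r)y_{s-r}-K(r')y_{s-r'} .
$$
Thus $(y,\zeta,w)$ solves an equation that satisfies Hypothesis \ref{hyp:1}. Its initial condition is given by the same formulas at negative times. Hypothesis \ref{hyp:2} holds if the original coefficients are analytic. Hypothesis \ref{hyp:3} holds if $K$ is analytic and $\xi$ is an analytic solution of the noise-free equation on $(-\infty,0]$. We take for $\pi z$ the $y$ component of $z^0$.

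Several such terms are handled in the same way. Our results therefore apply to coefficients that depend on $\int_{-h}^0y_{s+v}\,\nu(dv)$, as in \cite{LT}, when $\nu$ consists of finitely many atoms and a piecewise smooth density.

\subsection{Differentiability with respect to the driver}

Let $\GG$ be the closure, in the space of rough paths, of the signatures of the paths $\hat k$, $k\in\KK$. It is a separable metric space. Write $T_k\bx=\bx+\hat k$. By (G1), $(k,\bx)\mapsto T_k\bx$ is a continuous map from $\HH\times\GG$ to $\GG$.

\begin{proposition}\label{prop:diff}
Let $\bx\in\GG$, $k\in\KK$ and $\eta\in\EE^S$. Then
\begin{equation}\label{eq:der}
\partial_k\langle\eta,Y_t\rangle(\bx):=\frac d{d\la}\Big|_{\la=0}\langle\eta,Y_t(T_{\la k}\bx)\rangle=\sum_{i=1}^d\int_0^t\Phi_i(s)\,\dot k^i_s\,ds,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi_i(s)=\sum_{\tau\in S,\ \tau\le t-s}\big\langle P_{s+\tau},W_{i,\tau}(s+\tau,Y_{s+\tau})\big\rangle .
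\end{equation}
This derivative is continuous in $\bx$. Under Hypothesis \ref{hyp:2}, for all $k_1,\dots,k_j\in\KK$, the map $\la\mapsto Y_t(T_{\la_1k_1+\dots+\la_jk_j}\bx)$ is real analytic on $\R^j$.
\end{proposition}

\begin{proof}
For a Lipschitz driver, variation of constants gives the derivative as $\sum_a\int_0^t\langle P_u,W_a(u,Y_u)\rangle\,d\hat k^a_u$. The substitution $u=s+\tau$ turns this into (\ref{eq:der}). The right hand side is continuous in $\bx$ by Proposition \ref{prop:bounds}. The identity, integrated in $\la$, therefore passes to the limit.

It is enough to prove analyticity near $\la=0$. Along the solution $Y(\bx)$, the arguments of the $V_i$ stay in a compact set. The $V_i$ have bounded holomorphic extensions to a neighborhood of this set in the complexified space. Cut them off outside a smaller neighborhood, and let $x_l$ be Lipschitz paths whose signatures converge to $\bx$. By Proposition \ref{prop:rp}, for large $l$ and for complex $\la$ in a fixed small ball, the solutions driven by $x_l+\sum\la_i\hat k_i$ stay in the region where the cutoff equals $1$. They are thus holomorphic in $\la$ and uniformly bounded. Their limit as $l\to\infty$ is holomorphic as well.
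\end{proof}

\subsection{Rank of the endpoint map}

Set $F(\bx)=\pi Y_t(\bx)$. The \emph{rank of $F$ at $\bx$} is the dimension of $\{\partial_kF(\bx);\ k\in\KK\}$. Let $\rho_*=\rho_*(t)$ be its maximum over $\GG$. By continuity, the maximum is attained on an open set, and hence at a smooth driver. So $\rho_*$ does not depend on $p$ or $H$. We write $\rho=\rho(t)$.

\begin{proposition}\label{prop:upper}
Under Hypotheses \ref{hyp:2} and \ref{hyp:3}, we have $\rho_*\le\rho$.
\end{proposition}

\begin{proof}
We may assume $\rho<m$.

\step{Step 1: Reduction.} The derivatives $\partial_kF$ lie in the span of the vectors $\pi J_{t,u}W_a(u,Y_u)$. These vectors can be expressed through (\ref{eq:P}), so they extend continuously to rough paths. It is thus enough to show that any $\rho+1$ of them are linearly dependent when $x$ is an arbitrary piecewise linear driver of (\ref{eq:Y}). We include the corresponding times $u$ among the break points of $x$.

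Since $\xi$ is a trajectory, $(u,Y_u)$ follows the flows of fields $A_1,\dots,A_j$ in succession, where each $A_l-W_0$ is a linear combination of the $W_{i,\tau}$ with constant coefficients. Let $\Sigma$ be the simplex of those $s\in\R_+^j$ with $|s|=s_1+\dots+s_j\le t$. For $s\in\Sigma$, set
$$
\zeta(s)=e^{s_jA_j}\circ\dots\circ e^{s_1A_1}\circ e^{-|s|W_0}(t,o).
$$
If $\bar s$ lists the lengths of the linear pieces of $x$, then $\zeta(\bar s)=(t,Y_t)$. Each of our $\rho+1$ vectors is the value at $s=\bar s$ of $\pi Z_s(\zeta(s))$, for a field of the form
$$
Z_s=(e^{s_jA_j})_*\cdots(e^{s_{l+1}A_{l+1}})_*W_a .
$$
Let $\Delta_s$ be a minor of size $\rho+1$ of the matrix formed by these $\rho+1$ maps $\pi Z_s$, and put $f(s)=\Delta_s(\zeta(s))$. The fields are analytic near $[0,t]\times\EE^S$, and their flows exist as long as $u\in[0,t]$. Hence $f$ is analytic near $\Sigma$. It remains to show that its Taylor series at $0$ vanishes.

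\step{Step 2: The Taylor series.} All of $S$ is admissible. By the Jacobi identity, the linear span $\mathcal L$ of $\BB$ therefore contains the $W_{i,\tau}$ and every bracket of two or more of the fields (\ref{eq:W}). The Taylor series of $Z_s$ is $e^{-s_j\ad A_j}\cdots e^{-s_{l+1}\ad A_{l+1}}W_a$, whose coefficients lie in $\mathcal L$. So the Taylor coefficients of $\Delta_s$ are linear combinations of minors of order $\rho+1$.

For a smooth function $g$, the Taylor series of $g(\zeta(s))$ is
$$
\big(e^{-|s|W_0}e^{s_1A_1}\cdots e^{s_jA_j}g\big)(t,o),
$$
with formal exponentials of differential operators. By the Campbell--Hausdorff formula, their product is the exponential of a Lie series. The first order term of this series is $\sum_ls_l(A_l-W_0)$, so all its coefficients lie in $\mathcal L$.

Consequently each Taylor coefficient of $f$ is a linear combination of numbers $U_1\cdots U_l\Delta(t,o)$, with $U_1,\dots,U_l\in\BB$ and $\Delta$ a minor of order $\rho+1$. These vanish by the definition of $\rho$.
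\end{proof}

\section{The equation driven by fractional Brownian motion}\label{sec:fbm}

Let $\bX^\ep$ be the signature of $(B^\ep_{\cdot-\tau})_{\tau\in S}$ on $[0,t]$. By Lemma \ref{lem:lift}, it converges almost surely along a sequence $\ep\to0$, which we fix. Let $\Omega_0$ be the set where it converges, and let $\bX\in\GG$ be the limit. By (G1),
\begin{equation}\label{eq:transl}
\Omega_0+\HH=\Omega_0,\qquad \bX(\omega+k)=T_k\bX(\omega)\quad(\omega\in\Omega_0,\ k\in\HH).
\end{equation}
From now on $Y$, $P$ and $F$ are evaluated at $\bX$ unless another argument is shown. By Proposition \ref{prop:bounds}, the solutions of the delay equation driven by $B^\ep$ converge uniformly in probability. Their limit $y$ satisfies $Y_u=(y_{u-\tau})_{\tau\in S}$. In the setting of the introduction, $F=y_t$.

The letter $R$ denotes a random variable that has all moments and does not depend on $\eta$. It may change from line to line.

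\subsection{Malliavin derivatives}

Let $D$ be the Malliavin derivative, and let $\D^\infty$ be the intersection of the Malliavin--Sobolev spaces. We use the following facts; see \cite{Su} for the first and \cite{Nu} for the others.
\begin{itemize}
\item[(M1)] A Fr\'echet smooth functional on $\Omega$ belongs to $\D^\infty$ if its norm, and the Hilbert--Schmidt norms of its derivatives along $\HH$, have all moments.
\item[(M2)] If a sequence is bounded in every Malliavin--Sobolev space and converges in probability, then its limit is in $\D^\infty$ and the derivatives converge weakly.
\item[(M3)] If $G\in\D^\infty$, then $DG=0$ almost surely on $\{G=0\}$.
\item[(M4)] A random vector in $\D^\infty$ with an almost surely invertible Malliavin matrix has a density (the Bouleau--Hirsch criterion).
\end{itemize}

\begin{proposition}\label{prop:Dinf}
We have $Y_t\in\D^\infty(\EE^S)$. Almost surely, for all $\eta\in\EE^S$ and $k\in\KK$, the number $\langle(DY_t)^*\eta,k\rangle_\HH$ is given by (\ref{eq:der}). For $|\eta|\le1$, the uniform and $\al$-H\"older norms of $Y$ and $P$ are at most $R$.
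\end{proposition}

\begin{proof}
The functional $Y_t^\ep=Y_t(\bX^\ep)$ is Fr\'echet smooth on $\Omega$. As in \cite{In}, let $B_{(1)},\dots,B_{(j)}$ be independent copies of $B$, and let $\E'$ be the expectation over them. Then
$$
\|D^jY^\ep_t\|^2_{\mathrm{HS}}=\E'\big|D^jY_t^\ep(B_{(1)},\dots,B_{(j)})\big|^2,
$$
with the Fr\'echet derivative on the right. The process $(B,B_{(1)},\dots,B_{(j)})$ is itself an fBm. Proposition \ref{prop:bounds}, Lemma \ref{lem:lift} and (M1) thus show that $Y^\ep_t$ is bounded in every Malliavin--Sobolev space. By (M2), $Y_t\in\D^\infty$.

The derivative of $\langle\eta,Y^\ep_t\rangle$ in the direction $k$ is given by (\ref{eq:der}) with $\bX^\ep$ and $k^\ep$, and it converges almost surely. This identifies $DY_t$ for fixed $\eta$ and $k$. Both sides are continuous in $\eta$ and in $k\in C^2$, so one null set serves for all of them.

The uniform bounds follow from Proposition \ref{prop:bounds} and Fatou's lemma. The H\"older bounds then follow from Proposition \ref{prop:rp}(3).
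\end{proof}

Let $\Gamma=(\langle DF^j,DF^l\rangle_\HH)_{j,l\le m}$ be the Malliavin matrix of $F$. Since $\KK$ is dense in $\HH$, the rank of $\Gamma$ is almost surely the rank of $F$ at $\bX$.

\subsection{Brackets and the Malliavin matrix}

Put $Q(\eta)=|(DY_t)^*\eta|_\HH$. We call a random function $f(\eta)$ \emph{small} if there are $R$ and $\ka>0$ such that, almost surely,
$$
|f(\eta)|\le R\,Q(\eta)^\ka\qquad\text{for all }|\eta|\le1 .
$$
Since $Q\le R$ on the unit ball, a finite sum of small functions is small. We shall use the following rule, in which $\delta,c_1,c_2$ are positive constants:
\begin{equation}\label{eq:rule}
\text{if $g\ge0$ is small and $|f|\le R\,(g\,\ell^{-c_1}+\ell^{c_2})$ for all $\ell\in(0,\delta]$, then $f$ is small.}
\end{equation}
Indeed, optimizing over $\ell$ gives $|f|\le R(g^{c_2/(c_1+c_2)}+g)$.

The central estimate of the paper is the following. It uses only Hypothesis \ref{hyp:1}.

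\begin{theorem}\label{thm:key}
For every $Z\in\BB$, the function $\langle\eta,Z(t,Y_t)\rangle$ is small.
\end{theorem}

We first prove a Norris lemma of the type introduced in \cite{HP} and extended in \cite{CHLT}. It requires no adaptedness.

\begin{lemma}\label{lem:norris}
Let $I$, $\CC$ and $x$ be as in Lemma \ref{lem:rough}, and lift $x$ by Lemma \ref{lem:lift}. Let $A_0$ and $A_{j,c}$, for $1\le j\le d$ and $c\in\CC$, be tempered vector fields on a Hilbert space, and let $g$ be a tempered function. Suppose that $\zeta=\zeta(\eta)$ satisfies $\sup_I|\zeta|\le R$ and
\begin{equation}\label{eq:zeta}
d\zeta_v=A_0(\zeta_v)\,dv+\sum_{j,c}A_{j,c}(\zeta_v)\,dB^j_{c+v},\qquad v\in I .
\end{equation}
If $\sup_I|g(\zeta)|$ is small, then $\sup_I|A_wg(\zeta)|$ is small for every word $w$ in the letters $0$ and $(j,c)$.
\end{lemma}

\begin{proof}
Call $w$ a noise word if it does not contain the letter $0$. Apply Proposition \ref{prop:rp}(3) to $(\zeta,g(\zeta))$, with time as one of the drivers. Iterated integrals of length two or three that involve time are at most $R|v'-v|^{1+\al}$. With $\ka_0=\min(\al,4\al-1)>0$, we get for $v<v'$
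\begin{equation}\label{eq:taylor}
\Big|g(\zeta_{v'})-g(\zeta_v)-A_0g(\zeta_v)(v'-v)-\sum_wA_wg(\zeta_v)\,\bx^w_{vv'}\Big|\le R|v'-v|^{1+\ka_0},
\end{equation}
where the sum is over noise words of length one to three. Also, each $A_wg(\zeta)$ has uniform and $\al$-H\"older norms at most $R$.

Fix $v_0\in I$ and an interval $I'\subset I$ of length $\ell$ that contains $v_0$. Let $\phi=(A_{j,c}g(\zeta_{v_0}))_{j,c}$. For $v,v'\in I'$, (\ref{eq:taylor}) gives $|\phi\cdot(x_{v'}-x_v)|\le2\sup_I|g(\zeta)|+R\ell^{2\al}$. By Lemma \ref{lem:rough},
$$
|\phi|\le R\Big(\ell^{-\theta}\sup_I|g(\zeta)|+\ell^{2\al-\theta}\Big).
$$
By (\ref{eq:rule}), each $\sup_I|A_{j,c}g(\zeta)|$ is small. By iteration, $\sup_I|A_wg(\zeta)|$ is small for every noise word.

Let $G$ be the sum of these suprema over noise words of length at most three, including the empty word. Using (\ref{eq:taylor}) at the endpoints of $I'$, we obtain $|A_0g(\zeta_{v_0})|\le R(G\ell^{-1}+\ell^{\ka_0})$. Hence $\sup_I|A_0g(\zeta)|$ is small. Induction on the length of $w$ completes the proof.
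\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Fix $i$ and an admissible $\si$. Set $s_0=t-\si>0$, and let
$$
\CC=\{s_0+\tau-\tau';\ \tau,\tau'\in S,\ \tau\le\si\}.
$$
Choose $\delta\in(0,1)$ such that distinct points of $\CC\cup\{0\}$ are at distance more than $4\delta$. Put $I^-=[-\delta,0]$ and $I^+=[0,\delta]$. When $\si=0$, all statements about $I^+$ are to be omitted, and the function $g$ below is zero.

\step{Step 1: The jump of $\Phi_i$.} For a field $Z$ with no $\partial_u$ component, define a function on $\R\times\EE^S\times\EE^S$ by
$$
\mathsf h_Z(u,z,\mathsf p)=\langle\mathsf p,Z(u,z)\rangle .
$$
Take one copy of this space for each $\tau\in S$ with $\tau\le\si$. On the product of these copies, let
$$
g(\zeta)=\sum_{\tau<\si}\mathsf h_{W_{i,\tau}}(\zeta^\tau),\qquad g_*(\zeta)=\mathsf h_{W_{i,\si}}(\zeta^\si).
$$
Consider the paths $\zeta^\tau_v=(u,Y_u,P_u)|_{u=s_0+\tau+v}$. For $\tau<\si$ they are defined on $I^-\cup I^+$. For $\tau=\si$ the path is defined on $I^-$ only, and $\zeta^\si_0=(t,Y_t,\eta)$. Formula (\ref{eq:Phi}) reads
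$$
\Phi_i(s_0+v)=\begin{cases}g(\zeta_v)+g_*(\zeta_v),&-\delta\le v\le0,\\ g(\zeta_v),&0<v\le\delta.\end{cases}
$$

On each of these two intervals, $\Phi_i$ has $\al$-H\"older norm at most $R$. Take a subinterval of length $\ell$ of one of them. In (\ref{eq:der}), let $\dot k^i$ be a non-negative bump of integral $1$ supported in that subinterval, and let the other components of $k$ vanish. By (G1), we can arrange that $|k|_\HH\le C\ell^{-2}$. Hence $|\Phi_i|\le CQ(\eta)\ell^{-2}+R\ell^\al$ on the subinterval. By (\ref{eq:rule}),
\begin{equation}\label{eq:twosides}
\sup_{I^-}|(g+g_*)(\zeta)|\quad\text{and}\quad\sup_{I^+}|g(\zeta)|\quad\text{are small.}
\end{equation}

\step{Step 2: The same fields act on both sides.} For a field $W$ with constant $\partial_u$ component, let $\widetilde W=W-(\partial_zW)^*\mathsf p\cdot\partial_{\mathsf p}$. A direct computation gives
\begin{equation}\label{eq:poisson}
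\widetilde W\,\mathsf h_Z=\mathsf h_{[W,Z]} .
\end{equation}
By (\ref{eq:Y}) and (\ref{eq:P}), the triple $(u,Y_u,P_u)$ solves the equation whose fields are obtained in this way from $\partial_u+b$ and the $W_a$.

Let $\tau<\si$. Since $\si$ is admissible, $b$ is smooth for $|u-s_0-\tau|\le2\delta$. Indeed, either $b$ is smooth everywhere, or $s_0+\tau$ is at distance more than $4\delta$ from $S$. Let $W^{(\tau)}$ be a tempered field that agrees with $\partial_u+b$ for those $u$. For $\tau=\si$, set $W^{(\si)}=W_0$, which agrees with $\partial_u+b$ on $[t-\delta,t]$.

Define fields $A_0$ and $A_{j,c}$ on the product as follows. On the copy $\tau$, the field $A_0$ acts as $\widetilde W^{(\tau)}$. The field $A_{j,c}$ acts there as $\widetilde W_{j,\tau'}$ if $\tau'=s_0+\tau-c$ belongs to $S$, and as $0$ otherwise. Each of these fields acts on the copies separately.

Recall that $B$ vanishes at negative times. On $I^-$, the family $(\zeta^\tau)_{\tau\le\si}$ therefore solves (\ref{eq:zeta}) with $c$ ranging over $\CC^-=\CC\cap(0,\infty)$. On $I^+$, the family $(\zeta^\tau)_{\tau<\si}$ solves (\ref{eq:zeta}) with $c$ ranging over $\CC^+=\CC\cap[0,\infty)$. These statements are immediate with $B^\ep$ in place of $B$. They pass to the limit, for all $\eta$ at once, along a subsequence for which the lifts of Lemma \ref{lem:lift} converge almost surely.

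\step{Step 3: Subtraction.} Let $w$ be a word in the letters $0$ and $(j,c)$, with $c\in\CC^-$. Since $\CC^-\subset\CC^+$, we can apply Lemma \ref{lem:norris} to this word on both sides. By (\ref{eq:twosides}), both $A_w(g+g_*)(\zeta_0)$ and $A_wg(\zeta_0)$ are small. The function $A_wg$ is the same in the two expressions, because it does not involve the copy $\si$. So their difference $A_wg_*(\zeta_0)$ is small.

On the copy $\si$, the field $A_0$ acts as $\widetilde W_0$. For every $\tau'\in S$ we have $t-\tau'\in\CC^-$, and $A_{j,t-\tau'}$ acts there as $\widetilde W_{j,\tau'}$. By (\ref{eq:poisson}), every bracket $Z$ of the form (\ref{eq:brackets}) satisfies $\mathsf h_Z(\zeta^\si)=A_wg_*(\zeta)$ for some such word $w$. Since $\mathsf h_Z(\zeta^\si_0)=\langle\eta,Z(t,Y_t)\rangle$, the proof is complete.
\end{proof}

\subsection{Existence of a density}

We need two more lemmas. The first is a zero-one law for analytic functionals.

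\begin{lemma}\label{lem:zero}
Let $f:\GG\to\R$ be continuous and not identically zero. Assume that $\la\mapsto f(T_{\la k}\bx)$ is real analytic for all $\bx\in\GG$ and $k\in\KK$. Then $f(\bX)\ne0$ almost surely.
\end{lemma}

\begin{proof}
There is $k_0\in\KK$ such that $f$ does not vanish at the signature of $\hat k_0$. By Lemma \ref{lem:lift}, $T_{k_0-B^\ep}\bX$ converges in probability to this signature. Approximating $k_0-B^\ep$ in $C^1([0,t])$, we see that almost surely $f(T_k\bX)\ne0$ for some polynomial $k\in\KK$ with rational coefficients. It thus suffices to show that, for fixed $k$, the event
$$
A=\{\omega\in\Omega_0;\ f(\bX)=0,\ f(T_k\bX)\ne0\}
$$
is negligible. By (\ref{eq:transl}), for every $\omega$ the set $\{\la;\ \omega+\la k\in A\}$ is either empty or contained in the zero set of a non-zero analytic function. By Fubini's theorem, $\PP(A-\la k)=0$ for almost every $\la$. The Cameron--Martin theorem then gives $\PP(A)=0$.
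\end{proof}

The second lemma takes the place of Sard's theorem.

\begin{lemma}\label{lem:sard}
Assume $\rho_*<m$, and let $\GG_*\subset\GG$ be the set where $F$ has rank $\rho_*$. There is a countable union of $C^1$ submanifolds of $\R^m$, of dimension $\rho_*$, that contains $F(\bX)$ almost surely on $\{\bX\in\GG_*\}$.
\end{lemma}

\begin{proof}
Since $\GG$ is separable, it suffices to prove this with $\GG_*$ replaced by a neighborhood of a given point $\bx_0\in\GG_*$.

\step{Step 1: A graph attached to each driver.} Choose $k_1,\dots,k_{\rho_*}\in\KK$, and split the coordinates as $F=(F',F'')\in\R^{\rho_*}\times\R^{m-\rho_*}$, so that the matrix $(\partial_{k_j}F'(\bx_0))_j$ is invertible. Write $T^\la$ for the translation by $\sum_j\la_jk_j$. We apply the implicit function theorem with the continuous parameter $\bx$. It gives an open neighborhood $\UU$ of $\bx_0$, an open ball $\Lambda$ around $0$, and a closed ball $O$ around $F'(\bx_0)$, with the following properties. For $\bx\in\UU$ and $v\in O$, the equation $F'(T^\la\bx)=v$ has a unique solution $\la(\bx,v)\in\Lambda$. This solution is continuous in $(\bx,v)$, and $\partial_\la F'(T^\la\bx)$ is invertible on $\Lambda\times\UU$. We shrink $\UU$ so that $F'(\UU)$ lies in the interior of $O$, and we set
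$$
\psi_\bx(v)=F''(T^{\la(\bx,v)}\bx).
$$
Then $\bx\mapsto\psi_\bx$ is continuous from $\UU$ to $C(O;\R^{m-\rho_*})$. Each $\psi_\bx$ is $C^1$, and its graph contains $F(\bx)$. If $\rho_*=0$, we simply take $\psi_\bx=F(\bx)$.

\step{Step 2: Small translations do not change the graph.} Choose an open neighborhood $\UU'$ of $\bx_0$ and $\delta>0$ such that $T_k\UU'\subset\UU$ whenever $|k|_\HH\le\delta$. We claim that
\begin{equation}\label{eq:invariant}
\psi_{T_k\bx}=\psi_\bx\qquad\text{for }\bx\in\UU',\ |k|_\HH\le\delta .
\end{equation}
By density we may assume $k\in\KK$. The $C^1$ map $(s,\la)\mapsto F(T^\la T_{sk}\bx)$ has rank at most $\rho_*$ on $[0,1]\times\Lambda$, and its component $F'$ has rank $\rho_*$. Thus $dF''$ vanishes on the kernel of $dF'$. Along the $C^1$ curve $s\mapsto(s,\la(T_{sk}\bx,v))$, the component $F'$ is constant. Hence so is $F''$, which proves (\ref{eq:invariant}).

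\step{Step 3: Countably many graphs suffice.} It remains to show that the law of $\psi_\bX$ on the event $\{\bX\in\UU'\}$ is purely atomic. Suppose that it has a diffuse part of mass $\beta>0$. Then, for each $j\ge2$, there are disjoint Borel sets $M_1,\dots,M_j$ such that each event
$$
A_l=\{\omega\in\Omega_0;\ \bX\in\UU',\ \psi_\bX\in M_l\}
$$
has probability $\beta/j$. By (\ref{eq:transl}) and (\ref{eq:invariant}), $A_l+\delta\mathbb B$ is contained in $\{\bX\in\UU,\ \psi_\bX\in M_l\}$. These last events are disjoint, so (G2) yields
$$
j\,\Psi\big(\Psi^{-1}(\beta/j)+\delta\big)\le1 .
$$
But $\Psi(v+\delta)/\Psi(v)\to\infty$ as $v\to-\infty$. The left hand side therefore tends to infinity with $j$, a contradiction.
\end{proof}

The next statement contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:general}
Under Hypotheses \ref{hyp:1} and \ref{hyp:2}, the matrix $\Gamma$ has rank $\rho_*$ almost surely. If $\rho_*=m$, then $F=\pi Y_t$ has a density. Otherwise its law is carried by countably many $C^1$ submanifolds of dimension $\rho_*$. Moreover $\rho_*\ge\rho$, with equality under Hypothesis \ref{hyp:3}.
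\end{theorem}

\begin{proof}
\textit{Step 1: The alternative.} If $\rho_*>0$, choose $k_1,\dots,k_{\rho_*}\in\KK$ and a minor $f(\bx)$ of size $\rho_*$ of the matrix $(\partial_{k_j}F(\bx))_j$ that is not identically zero on $\GG$. By Proposition \ref{prop:diff} and Lemma \ref{lem:zero}, $f(\bX)\ne0$ almost surely. So in all cases $\bX\in\GG_*$ almost surely, and $\Gamma$ has rank $\rho_*$. The statements on the law follow from (M4) and Lemma \ref{lem:sard}.

\step{Step 2: The lower bound.} We may assume $\rho>0$. By Theorem \ref{thm:key}, almost surely,
\begin{equation}\label{eq:kernel}
Q(\eta)=0\quad\Longrightarrow\quad\langle\eta,Z(t,Y_t)\rangle=0\ \text{ for all }Z\in\BB,
\end{equation}
simultaneously for all $\eta$. Let $g$ be a tempered function and take $\eta=\nabla_zg(t,Y_t)$. Then $Q(\eta)=|D(g(t,Y_t))|_\HH$. By (M3) and (\ref{eq:kernel}), for every $Z\in\BB$,
\begin{equation}\label{eq:propagate}
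Zg(t,Y_t)=0\quad\text{almost surely on }\{g(t,Y_t)=0\}.
\end{equation}

Let $\Delta$ and $U_1,\dots,U_l$ be as in (\ref{eq:rho}), with $\Delta$ of order $\rho$. Applying (\ref{eq:propagate}) $l$ times, we find that $U_1\cdots U_l\Delta(t,Y_t)=0$ almost surely on $\{\Delta(t,Y_t)=0\}$. On the other hand, $U_1\cdots U_l\Delta(t,\cdot)$ is analytic and does not vanish at $o$, the endpoint for the zero driver. By Proposition \ref{prop:diff} and Lemma \ref{lem:zero}, it is almost surely non-zero at $Y_t$. Hence $\Delta(t,Y_t)\ne0$ almost surely.

The vectors $\pi Z(t,Y_t)$, $Z\in\BB$, thus span a space of dimension at least $\rho$. Since $v\cdot\Gamma v=Q(\pi^*v)^2$ for $v\in\R^m$, (\ref{eq:kernel}) shows that this space is orthogonal to the kernel of $\Gamma$. Therefore $\rho_*\ge\rho$. Under Hypothesis \ref{hyp:3}, the reverse inequality is Proposition \ref{prop:upper}.
\end{proof}

\begin{corollary}\label{cor:threshold}
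Consider (\ref{eq:main}) with analytic coefficients, and let $\xi$ be constant and equal to an equilibrium of the drift. There is a time $t_*$, independent of $H$, such that the law of $y_t$ is singular for $0<t\le t_*$ and absolutely continuous for $t>t_*$. Either $t_*=\infty$, or $t_*=k_1r_1+\dots+k_qr_q$ with integers $k_j\ge0$.
\end{corollary}

\begin{proof}
The fields (\ref{eq:W}) and the point $o$ depend on $t$ only through $S$. So $\rho(t)$ is constant on each interval $(\tau,\tau']$ between consecutive sums of delays. When $S$ is enlarged, consider the affine subspace on which the new variables equal the equilibrium. The field $W_0$ and the old $W_{i,\tau}$ are tangent to it, and they restrict to the fields of the smaller system. Hence $\rho$ is non-decreasing, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The identity $\rho_*=\rho$ is a deterministic statement. Under Hypotheses \ref{hyp:1}--\ref{hyp:3}, it shows that the endpoint map of the controlled delay equation has a regular point if and only if $\rho=m$.
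\end{remark}

\subsection{Smoothness of the density}

Since $Y_t$ has all moments, the next statement contains Theorem \ref{thm:smooth}.

\begin{theorem}\label{thm:smooth-general}
Assume Hypothesis \ref{hyp:1}. Let $O\subset\R^m$ be open, let $Z_1,\dots,Z_l\in\BB$, and set
$$
\la(z)=\min_{|v|=1}\sum_{j=1}^l\big(v\cdot\pi Z_j(t,z)\big)^2 .
$$
If $\la(Y_t)^{-1}\1_{\{F\in O\}}$ has all moments, then the law of $F$ has a $C^\infty$ density on $O$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:key} to a fixed multiple of $\pi^*v$. This gives $\la(Y_t)\le R\,(v\cdot\Gamma v)^\ka$ for all unit vectors $v$ and some $\ka>0$. Hence $(\det\Gamma)^{-1}\1_{\{F\in O\}}$ has all moments.

The rest is the usual localized integration by parts. Let $\mathcal A$ be the set of those $G\in\D^\infty$ that vanish almost surely outside $\{F\in O\}$. By (M3), all their derivatives vanish there too. For $G\in\mathcal A$, the variables $G/(\det\Gamma+\ep)$ are thus bounded in every Malliavin--Sobolev space. By (M2), the entries of $G\Gamma^{-1}$, set to $0$ outside $\{F\in O\}$, belong to $\mathcal A$. With $D^*$ denoting the divergence, we obtain for $\varphi\in C_b^\infty(\R^m)$
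$$
\E[\partial_j\varphi(F)\,G]=\E[\varphi(F)\,G_j],\qquad
G_j=\sum_{j'}D^*\big(G\,(\Gamma^{-1})_{jj'}\,DF^{j'}\big)\in\mathcal A .
$$
Iterate this identity, starting from $G=\chi(F)$ with $\chi\in C_c^\infty(O)$. It shows that the Fourier transform of $\chi$ times the law of $F$ decays faster than any power. This measure therefore has a smooth density.
\end{proof}

\subsection{Examples}\label{sec:examples}

The first two examples illustrate the criterion. The other three show the limits of our statements. We write $e_1,e_2,\dots$ for the canonical basis.

\begin{example}[Linear systems]
Let $dy_s=(M_0y_s+M_1y_{s-r})ds+M_2\,dB_s$. For $kr<t$, the vector $(-1)^j\pi(\ad W_0)^jW_{i,kr}$ is the coefficient of $\la^k$ in $(M_0+\la M_1)^jM_2e_i$. With $\xi=0$, the condition $\rho(t)=n$ says that these coefficients span $\R^n$. This is the controllability criterion of Kirillova and Churakova \cite{KC}.
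\end{example}

\begin{example}[Feedback loops with transmission delays]
Consider, for $n\ge2$,
$$
dy^1_s=b_1(y^1_s,y^n_{s-r_1})\,ds+dB_s,\qquad
dy^j_s=b_j(y^j_s,y^{j-1}_{s-r_j})\,ds\quad(2\le j\le n).
$$
Assume that the $b_j$ are smooth with bounded derivatives, that $\inf|\partial_2b_j|>0$ for $j\ge2$, and that $\xi$ is a trajectory. Put $\si_1=0$ and $\si_j=r_2+\dots+r_j$. For $t\le\si_n$, the variable $y^n_t$ is deterministic.

For $t>\si_n$, let $Z_j=(\ad W_0)^{j-1}W_{1,\si_j}$. The coordinates of $\pi Z_j$ beyond the $j$th vanish. Up to sign, the $j$th is a product of values of $\partial_2b_2,\dots,\partial_2b_j$. So the matrix $(\pi Z_1,\dots,\pi Z_n)$ is triangular, with tempered entries and a diagonal bounded away from $0$. By Theorem \ref{thm:smooth}, $y_t$ has a $C^\infty$ density exactly when $t>\si_n$. The brackets with $\si=0$ give only the direction $e_1$.
\end{example}

\begin{example}[An unbounded density]
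Take $\xi=0$, $t=2$, and
$$
dy^1_s=dB_s,\qquad dy^2_s=\sin(y^1_s)\,ds,\qquad dy^3_s=\sin(y^2_{s-1}-a)\sin(y^1_{s-1})\,ds .
$$
Theorem \ref{thm:smooth} applies to the first two equations at time $1$, and Theorem \ref{thm:smooth-general} to the coordinate $y^2_1$ alone. Choose $a\in(-1,1)\setminus\{0\}$ at which the continuous density of $y^2_1$ is positive.

At the origin, $\pi$ maps $W_{1,0}$, $[W_0,W_{1,0}]$ and $[W_0,W_{1,1}]$ to $e_1$, $-e_2$ and $(\sin a)e_3$. So the brackets span at the starting point, and $y_2$ has a density. However, $y^3_2=\cos a-\cos(y^2_1-a)$. For small $\ep$, the box
$$
[-\ep^{-1/4},\ep^{-1/4}]\times[-2,2]\times[\cos a-1,\cos a-1+\ep]
$$
has probability at least $C^{-1}\ep^{1/2}$, while its volume is $8\ep^{3/4}$. The density is therefore unbounded.
\end{example}

\begin{example}[The assumption on $\xi$]
Let $dy_s=\sin(y_{s-2})\,dB_s$ and $t=2$. Take a smooth $\xi$ that vanishes on $[-1,0]$ but not on all of $[-2,-1]$. Then $\rho(2)=0$, whereas $y_2$ is a non-degenerate Gaussian variable. So the inequality in Theorem \ref{thm:main}(2) can be strict.
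\end{example}

\begin{example}[Ellipticity at time $0$ is not enough]
Let $\chi_1,\chi_2,g,\varphi\in C_b^\infty(\R)$. Assume that $\chi_1$ is supported in $[-1,1]$ with $\chi_1(0)=1$, and that $\chi_2\not\equiv0$ is supported in $[2,3]$. Assume also that $g(v)=v$ on $[-1,1]$, that $\varphi(0)=0$, and that $\varphi=1$ outside $[-1,1]$. Take $\xi_s=(s+3,0)$ and
\begin{align*}
dy^1_s&=\chi_1(y^1_{s-3})\,dB^1_s+\chi_2(y^1_{s-3})\,dB^3_s,\\
dy^2_s&=\chi_1(y^1_{s-3})\,dB^2_s-\chi_2(y^1_{s-3})\,g(y^2_{s-1})\,\varphi'(y^1_s-y^1_{s-1})\,dB^3_s .
\end{align*}
The noise coefficients span $\R^2$ at time $0$. On $[0,3]$ we have $y^1_{s-3}=s$, so $y$ is constant on $[1,2]$. With $G=\int_2^3\chi_2(s)\,dB^3_s$, the chain rule gives
$$
y^1_3=y^1_1+G,\qquad y^2_3=y^2_1-g(y^2_1)\,\varphi(G).
$$
The variables $y^1_1$, $y^2_1$ and $G$ are independent non-degenerate Gaussians. On $\{|y^2_1|\le1,\ |G|\ge1\}$ we have $y_3^2=0$. On $\{|y^2_1|\le1,\ \varphi(G)\neq1\}$ the law of $y_3$ is absolutely continuous. Both events have positive probability, so the alternative of Theorem \ref{thm:main}(1) fails for smooth coefficients. The example also shows that Theorem 4.4 in the 2009 arXiv version of \cite{LT}, which deduces absolute continuity at all times from ellipticity at the initial segment, needs an additional assumption.
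\end{example}

\end{document}
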